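\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\BN{\mathbb{N}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\cD{\mathscr{D}}
\newcommand\cM{\mathscr{M}}
\newcommand\cS{\mathscr{S}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fT{\mathfrak{T}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\vep{\varepsilon}
\newcommand\One{\mathbf{1}}
\newcommand\wrt{\,\mathrm{d}}

\begin{document}

\title[The maximal theorem on trees]{A short proof of the maximal theorem \\ on trees with bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levi, Meda, Santagati and Vallarino proved that if the valences of a tree lie between $a+1$ and $b+1$, where $2\leq a\leq b\leq a^2$, then the centred Hardy--Littlewood maximal operator is bounded on $L^p$ for $p>\log_a b$ and is of restricted weak type at the endpoint. Their proof rests on the sharp Kunze--Stein phenomenon and on an endpoint theorem of Veca. We obtain the full result, including the critical case $b=a^2$, from one dyadic covering argument and the summation of geometric series.
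\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the sharp $L^p$ estimates for the centred Hardy--Littlewood maximal operator on trees with bounded geometry.

Consider a tree $\fT$ in which each vertex has at least $a+1$ and at most $b+1$ neighbours, where $2\leq a\leq b$. We call $\Upsilon_{a,b}$ the class of such trees. Write $B_r(x)$ for the closed ball with centre $x$ and radius $r$ in the graph distance, and $|E|$ for the number of vertices in a set $E$. The operator in question is
$$
\cM f(x) := \sup_{r\in\BN}\, \frac{1}{|B_r(x)|} \sum_{y\in B_r(x)} |f(y)|,
\qquad \BN=\{0,1,2,\ldots\}.
$$

On the homogeneous tree $\fT_b$, which corresponds to $a=b$, this operator is of weak type $(1,1)$. This follows from the work of R.~Rochberg and M.~Taibleson \cite{RT}; direct proofs are due to M.~Cowling, S.~Meda and A.~Setti \cite{CMS1} and to A.~Naor and T.~Tao \cite{NT}. Set
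$$
\tau := \log_a b.
$$
The main theorem of M.~Levi, Meda, F.~Santagati and M.~Vallarino \cite[Theorem~3.2]{LMSV} asserts that if $b\leq a^2$, then $\cM$ is of restricted weak type $(\tau,\tau)$ and bounded on $L^p(\fT)$ for $p>\tau$. It also allows $a$ to be replaced by any uniform lower bound $\al$ for the growth rate of balls. Their proof embeds $\fT$ in $\fT_b$ and then appeals to two results on $\fT_b$. For $\tau<2$ it uses the Kunze--Stein phenomenon in Lorentz spaces for the group of isometries \cite[Theorem~1]{CMS2}. For $\tau=2$ it uses a maximal theorem of A.~Veca \cite[Theorem~5.1]{V}, the discrete analogue of a theorem of A.~Ionescu \cite[Theorem~4]{I}. Later N.~Chalmoukis, Meda and Santagati \cite{ChMS} obtained weak type $(\tau,\tau)$ on a class of Gromov hyperbolic spaces that includes these trees, but only for $\tau<2$.

We prove the theorem of \cite{LMSV} by a single argument for all $\tau$ in $(1,2]$, carried out on $\fT$ itself (see Theorem~\ref{t: main}). Hang the tree from a point at infinity, so that every geodesic goes up $k$ steps and then down $j$ steps. The idea is to sort the points of a ball by the \emph{difference} $m=j-k$, and to take the supremum over the radii separately for each $m$. This produces operators $\cD_m$ such that
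$$
\cM f \leq C \sum_{m\in\BZ} a^m\, \cD_m f,
\qquad
\|\cD_m f\|_\infty \leq \|f\|_\infty,
\qquad
\|\cD_m f\|_{1,\infty} \leq b^{-m}\, \|f\|_1 .
$$
The first inequality comes directly from $b\leq a^2$, the second is trivial, and the third is proved like the dyadic maximal theorem. To estimate the set where $\cM\One_E>\la$ it then suffices to split the sum at $a^m=\la$. No outside result is needed for this endpoint estimate, and the $L^p$ bounds follow from it by Marcinkiewicz interpolation.

A second, shorter, argument covers the value $\tau=1$, for which \cite{LMSV} refers to the literature. It also recovers, for trees, the weak type estimate of \cite{ChMS} (see Proposition~\ref{p: weak}). For completeness we verify that the range of exponents is optimal, using the examples of \cite{LMSV} (see Proposition~\ref{p: sharp}).

The closest precedent for our main argument is \cite[Section~3]{I}, from which we take the idea of using a classical maximal function along horocycles and then summing across them. There the summation requires the $L^{2,1}$ boundedness of the horocyclic maximal operator, obtained by interpolation, and two further lemmas on Lorentz norms. Sorting by $m$ removes these three steps, because each piece is then estimated on $L^1$ and $L^\infty$ only. The way we sum the pieces is a form of a well known device of J.~Bourgain \cite{B}. The covering argument is classical, and a close variant on trees appears in \cite[Section~3]{MS}. The proof of Proposition~\ref{p: weak} separates the upward from the downward motion, in the spirit of \cite{Str,RT,CMS1}; a similar factorisation underlies the recent weighted estimates in \cite{YYZ}.

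Section~\ref{s: prelim} fixes the notation, Section~\ref{s: bounds} contains the proof of the theorem, and Section~\ref{s: sharp} deals with optimality. The letter $C$ stands for a positive constant, not necessarily the same at each occurrence, which is independent of the functions, sets and levels involved.

\section{Preliminaries}\label{s: prelim}

Let $\fT$ be in $\Upsilon_{a,b}$, and fix a geodesic ray $\omega$ in $\fT$. From each vertex $x$ there issues exactly one geodesic ray that eventually merges with $\omega$. The neighbour of $x$ on this ray is the \emph{predecessor} $\pi(x)$ of $x$. The other neighbours of $x$ are its \emph{successors}, and they have $x$ as their predecessor. For $j$ in $\BN$ put
$$
s^j(v) := \{y\in\fT : \pi^j(y)=v\},
$$
where $\pi^j$ is the $j$th iterate of $\pi$. For fixed $j$ these sets partition $\fT$, and
\begin{equation}\label{f: count}
a^j \leq |s^j(v)| \leq b^j .
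\end{equation}
A geodesic that has just moved to a successor cannot move to a predecessor, for it would retrace an edge. Hence it consists of $k$ steps up followed by $j$ steps down, for some $j$ and $k$ in $\BN$, and
\begin{equation}\label{f: ball}
B_r(x) = \bigcup_{j+k\leq r} s^j\big(\pi^k(x)\big).
\end{equation}

Given $\al>1$, define
$$
A_jf(v) := b^{-j} \sum_{y\in s^j(v)} |f(y)|,
\qquad
\cS f(x) := \sup_{r\in\BN} \sum_{j+k=r} \frac{b^j}{\al^{j+k}}\, A_jf\big(\pi^k(x)\big).
$$
By \eqref{f: ball},
\begin{equation}\label{f: M and S}
\sum_{y\in B_r(x)} |f(y)|
\leq \sum_{i=0}^r \al^i\, \cS f(x)
\leq \frac{\al^{r+1}}{\al-1}\, \cS f(x).
\end{equation}

For $1\leq q<\infty$ we use the Lorentz quasi-norms
$$
\|f\|_{q,1} := q\int_0^\infty \big|\{|f|>t\}\big|^{1/q} \wrt t,
\qquad
\|f\|_{q,\infty} := \sup_{t>0}\, t\, \big|\{|f|>t\}\big|^{1/q}.
$$
\emph{Weak type $(q,q)$} means boundedness from $L^q$ to $L^{q,\infty}$, and \emph{restricted weak type $(q,q)$} means boundedness from $L^{q,1}$ to $L^{q,\infty}$; with these definitions the two notions agree for $q=1$. The only result that we quote is the Marcinkiewicz interpolation theorem \cite[Chapter~V, \S3]{SW}: a sublinear operator that is of restricted weak type $(q,q)$ and bounded on $L^\infty$ is bounded on $L^p$ for $q<p\leq\infty$.

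\section{Boundedness of the centred maximal operator}\label{s: bounds}

For each $m$ in $\BZ$ set
$$
\cD_m f(x) := \sup\big\{ A_jf\big(\pi^k(x)\big) : j,k\in\BN,\ j-k=m \big\}.
$$
Notice that $\cD_m f\leq \|f\|_\infty$, by \eqref{f: count}.

\begin{lemma}\label{l: covering}
Suppose that $f$ is in $L^1(\fT)$, $m$ is in $\BZ$ and $t>0$. Then
$$
\big|\{\cD_m f>t\}\big| \leq \frac{\|f\|_1}{b^m\, t}.
$$
\end{lemma}

\begin{proof}
For each $x$ with $\cD_mf(x)>t$, take the largest $k\geq\max(0,-m)$ such that $A_{k+m}f\big(\pi^k(x)\big)>t$. It exists because $A_jf\leq b^{-j}\|f\|_1$. Let $P$ be the set of the pairs $\big(\pi^k(x),k\big)$ obtained in this way. Then the sets $s^k(v)$, with $(v,k)$ in $P$, cover $\{\cD_mf>t\}$.

We \emph{claim} that the sets $s^{k+m}(v)$, with $(v,k)$ in $P$, are pairwise disjoint. Suppose that $(v,k)$ arises from $x$, that $(v',k')$ is in $P$ with $k'\geq k$, and that $s^{k+m}(v)$ meets $s^{k'+m}(v')$. Then $v'=\pi^{k'-k}(v)=\pi^{k'}(x)$. Since $A_{k'+m}f(v')>t$, the maximality of $k$ forces $k'=k$, whence $v'=v$. This proves the claim. Therefore
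$$
\big|\{\cD_m f>t\}\big|
\leq \sum_{(v,k)\in P} b^k
\leq \frac{1}{b^m\, t} \sum_{(v,k)\in P}\ \sum_{y\in s^{k+m}(v)} |f(y)|
\leq \frac{\|f\|_1}{b^m\, t},
$$
as required.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.2]{LMSV}}]\label{t: main}
Let $\fT$ be in $\Upsilon_{a,b}$.
\begin{enumerate}
\item[(i)] If $b\leq a^2$, then $\cM$ is of restricted weak type $(\tau,\tau)$ and bounded on $L^p(\fT)$ for $\tau<p\leq\infty$.
\item[(ii)] Assume that $c$ and $\al$ are positive numbers such that $b\leq\al^2$ and $|B_r(x)|\geq c\,\al^r$ for all $x$ in $\fT$ and $r$ in $\BN$. Set $q:=\log_\al b$. Then $\cM$ is of restricted weak type $(q,q)$ and bounded on $L^p(\fT)$ for $q<p\leq\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $|B_r(x)|\geq |s^r(x)|\geq a^r$, part (i) is the case $\al=a$ of (ii).

In (ii) we have $\al\geq\sqrt b>1$, and $\al\leq b$ because $|B_r(x)|\leq 3\,b^r$. Thus $1\leq q\leq 2$. By \eqref{f: M and S}, $\cM f\leq C\,\cS f$. As $\cM$ is bounded on $L^\infty(\fT)$, by interpolation it suffices to show that $\cS$ is of restricted weak type $(q,q)$. The case $q=1$ is contained in Proposition~\ref{p: weak} below, whose proof is independent of this one. Assume then that $q>1$.

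The hypothesis $b\leq\al^2$ gives $b^j/\al^{j+k}\leq \al^{j-k}$. Moreover, among the pairs $(j,k)$ with a given sum, each difference $j-k$ occurs at most once. Hence
\begin{equation}\label{f: key}
\cS f \leq \sum_{m\in\BZ} \al^m\, \cD_m f .
\end{equation}

Fix a finite set $E$ and $\la>0$. Put $\vep:=(q-1)/2$ and $\Gamma:=(1-\al^{-\vep})^{-1}$, and define
$$
\Omega := \bigcup_{m:\ \al^m>\la} \big\{ \cD_m\One_E > (\la/\al^m)^{1+\vep} \big\}.
$$
By Lemma~\ref{l: covering} and the identity $b^{-m}=\la^{-q}\,(\la/\al^m)^{1+2\vep}$,
$$
|\Omega| \leq \frac{|E|}{\la^q} \sum_{m:\ \al^m>\la} (\la/\al^m)^{\vep} \leq \Gamma\, \frac{|E|}{\la^q}.
$$
Outside $\Omega$, inequality \eqref{f: key} and the bound $\cD_m\One_E\leq 1$ yield
$$
\cS\One_E \leq \sum_{m:\ \al^m\leq\la} \al^m + \la \sum_{m:\ \al^m>\la} (\la/\al^m)^{\vep} \leq 2\Gamma\la .
$$
Consequently
\begin{equation}\label{f: sets}
\big|\{\cS\One_E>2\Gamma\la\}\big| \leq \Gamma\, \frac{|E|}{\la^q} \qquad \forall \la>0 .
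\end{equation}

This is the required estimate for characteristic functions. We recall the standard passage to a general $f$ in $L^{q,1}(\fT)$. By \eqref{f: sets}, for each finite set $F$,
$$
\sum_{x\in F} \cS\One_E(x) \leq \int_0^\infty \min\big(|F|,\, C\,|E|\,u^{-q}\big) \wrt u \leq C\, |E|^{1/q}\, |F|^{1-1/q}.
$$
Now $\cS f\leq \int_0^\infty \cS\One_{\{|f|>t\}} \wrt t$. So, if $F$ is a finite subset of $\{\cS f>\la\}$, then
$$
\la\,|F| \leq \sum_{x\in F}\cS f(x) \leq C\, \|f\|_{q,1}\, |F|^{1-1/q}.
$$
Thus $\|\cS f\|_{q,\infty}\leq C\,\|f\|_{q,1}$, and the proof is complete.
\end{proof}

Below the critical exponent one can dispense with the covering lemma and obtain a stronger conclusion. The resulting estimate for $\cM$ was proved in \cite{ChMS}.

\begin{proposition}\label{p: weak}
Under the assumptions of Theorem~\ref{t: main}~\textup{(ii)}, suppose that $1\leq q<2$. Then $\cS$, and hence $\cM$, is of weak type $(q,q)$.
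\end{proposition}

\begin{proof}
Set $\rho:=\sqrt b/\al$, so that $\rho<1$, and $g:=\sum_{j\geq0} b^{j/2}A_jf$. H\"older's inequality and \eqref{f: count} give $(A_jf)^q\leq A_j(|f|^q)$. Summing over $\fT$, we get $\|A_jf\|_q\leq b^{-j/q}\,\|f\|_q=\al^{-j}\,\|f\|_q$. From this and the definition of $\cS$,
$$
\|g\|_q \leq \frac{\|f\|_q}{1-\rho},
\qquad
\cS f(x) \leq \sup_{r\in\BN} \sum_{j+k=r} \rho^j\, \al^{-k}\, g\big(\pi^k(x)\big).
$$
Therefore, if $(1-\rho)\,\cS f(x)>\la$, then $g\big(\pi^k(x)\big)>\al^k\la$ for some $k$. In other words, $x$ lies in a set $s^k(v)$ with $b^k<(g(v)/\la)^q$. The number of such $x$ is at most
$$
\sum_{v\in\fT}\ \sum_{k:\ b^k<(g(v)/\la)^q} b^k
\leq \frac{b}{b-1}\, \frac{\|g\|_q^q}{\la^q}
\leq C\, \frac{\|f\|_q^q}{\la^q},
$$
as required.
\end{proof}

\begin{remark}
In view of \eqref{f: M and S}, we have in fact estimated the operator $f\mapsto \sup_r \al^{-r}\sum_{B_r(\cdot)}|f|$. For $\fT=\fT_b$ and $\al=\sqrt b$ this reproves Veca's maximal theorem.
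\end{remark}

\begin{remark}
The bounds on the valence entered only through volume estimates. Suppose that $\fT$ is any tree such that $c\,\al^r\leq|B_r(x)|\leq K\,b^r$ for all $x$ and $r$, where $\al$ and $b$ are \emph{real} numbers with $1<\al\leq b\leq\al^2$. Then $|s^j(v)|\leq K\,b^j$, and the proofs above hold with additional powers of $K$ in the constants. Hence the conclusion of Theorem~\ref{t: main}~(ii) is valid for these trees as well. This includes the case $b=\al^2$, which is excluded in \cite{ChMS}.
\end{remark}

\section{Optimality of the range}\label{s: sharp}

Suppose that $a<b$. The tree $\fS_{a,b}$ of \cite{LMSV} carries a height function $h$, with values in $\BZ$, such that $h(\pi(x))=h(x)+1$. Its vertices of positive height have $b$ successors, and the others have $a$. The next result and the test functions are those of \cite[Proposition~3.3]{LMSV}. We shorten the computation by allowing polynomial losses in the volume estimates.

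\begin{proposition}\label{p: sharp}
Suppose that $1\leq p<\infty$ and that $\cM$ is of restricted weak type $(p,p)$ on $\fS_{a,b}$. Then $b\leq a^2$ and $p\geq\tau$.
\end{proposition}

\begin{proof}
Let $n$ and $\ell$ be in $\BN$, let $v$ have height $n$, and let $x$ be any of the $b^na^\ell$ points of $s^{n+\ell}(v)$. Since $\pi^k(x)$ has height $k-\ell$,
\begin{equation}\label{f: volume}
\big|s^j\big(\pi^k(x)\big)\big| = b^i a^{j-i} = (b/a^2)^i\, a^{j+i},
\qquad i:=\min\big(j,\max(k-\ell,0)\big).
\end{equation}

Assume that $b>a^2$. Choose $\ell:=\lfloor(\tau-2)n\rfloor$ and $r:=2n+\ell$, so that $a^r\leq b^n$. If $j+k\leq r$, then \eqref{f: volume} is at most $b^n$. Indeed, for $k\leq\ell$ it equals $a^j$, and for $k>\ell$ we have $2i\leq j+i\leq 2n$. By \eqref{f: ball}, the ball $B_r(x)$ has at most $(r+1)^2\,b^n$ points, and it contains the set $E:=s^n(v)$, which has $b^n$ points. Thus $\cM\One_E\geq(r+1)^{-2}$ at $a^\ell\,|E|$ points. The assumption on $\cM$ gives $a^\ell\leq C\,(r+1)^{2p}$, which is false for large $n$.

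Hence $b\leq a^2$. Now choose $\ell:=0$. If $j+k\leq n$, then \eqref{f: volume} is at most $a^n$, so that $|B_n(x)|\leq(n+1)^2a^n$. Thus $\cM\One_{\{v\}}\geq(n+1)^{-2}a^{-n}$ at $b^n$ points, and $b^n\leq C\,(n+1)^{2p}\,a^{np}$. Letting $n$ tend to infinity, we conclude that $b\leq a^p$, that is, $p\geq\tau$.
\end{proof}

\end{document}
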